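\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the eigenvalue estimate for shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the eigenvalue estimate of Brendle and Tsiamis for properly embedded self-shrinkers. The argument uses Hermite polynomials in place of boundary value problems and Reilly's formula.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the Gaussian Poincar\'e inequality on embedded self-shrinkers. Recall that a smooth hypersurface $M \subset \mathbb{R}^{n+1}$ with unit normal $\nu$ is a self-shrinker when its mean curvature $H = \operatorname{div}_M \nu$ equals $\frac{1}{2} \langle x,\nu \rangle$. Such hypersurfaces model the singularities of mean curvature flow (see \cite{Colding-Minicozzi}, \cite{Huisken}). We write $d\sigma = e^{-|x|^2/4} \, d\mathrm{vol}_M$ for the Gaussian area measure on $M$.

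\begin{theorem}[Brendle and Tsiamis \cite{Brendle-Tsiamis}]
\label{main.thm}
On a properly embedded self-shrinker $M \subset \mathbb{R}^{n+1}$, the inequality
\[\int_M |\nabla^M f|^2 \, d\sigma \geq \frac{1}{4} \int_M f^2 \, d\sigma\]
holds for all $f \in H^1_{\mathrm{loc}}(M)$ with $\int_M (f^2+|\nabla^M f|^2) \, d\sigma < \infty$ and $\int_M f \, d\sigma = 0$.
\end{theorem}

Estimates of this kind go back to the work of Choi and Wang \cite{Choi-Wang} on minimal hypersurfaces. Ding and Xin \cite{Ding-Xin} adapted their method to compact shrinkers. Brendle and Tsiamis \cite{Brendle-Tsiamis} removed the compactness assumption by means of a variational problem which couples $M$ to the ambient space. Conrado and Zhou \cite{Conrado-Zhou} later gave a simpler argument, which also applies in certain Ricci shrinkers. It starts from an eigenfunction, supplied by the discreteness of the spectrum (see \cite{Cheng-Zhou}). Each of these proofs extends a function from $M$ into its complement by solving a boundary value problem, and then uses regularity up to the boundary to apply Reilly's formula.

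Our proof solves no differential equation, and needs neither eigenfunctions on $M$ nor the fact that $M$ separates space. We expand the measure $f \, d\sigma$ in Hermite polynomials and use the coefficients to define a quadratic form $Q$ (see Definition \ref{definition.of.Q}). On functions of mean zero, $Q$ is a multiple of the squared Gaussian $H^{-1}$ norm of $f \, d\sigma$, and it is bounded and positive definite (see Proposition \ref{properties.of.Q}). One integration by parts on $M$ and Young's inequality give the eigenvalue estimate with $Q$ in place of the $L^2$ inner product, up to an error term which vanishes because $M$ is embedded (see Proposition \ref{lower.bound}). The spectral theorem then yields Theorem \ref{main.thm}. We quote only textbook results: the basic properties of Hermite polynomials, including Mehler's formula, and the self-adjointness of the drift Laplacian on a complete manifold.

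The Bochner identity behind the argument of Choi and Wang survives here as the identity (\ref{hessian}) for polynomials. Lemmas \ref{finite.area} and \ref{kernel.bound} are known, and we include their short proofs.

\section{An auxiliary quadratic form}

Let $M$ be a properly embedded self-shrinker, not assumed to be connected. The drift Laplacians of $\mathbb{R}^{n+1}$ and of $M$ are
\[L = \Delta - \frac{1}{2} \, \langle x,\nabla \, \cdot \, \rangle, \qquad L_M = \Delta_M - \frac{1}{2} \, \langle x^{\mathrm{tan}},\nabla^M \cdot \, \rangle.\]
They are symmetric with respect to $d\gamma = (4\pi)^{-\frac{n+1}{2}} \, e^{-|x|^2/4} \, dx$ and $d\sigma$, respectively. A smooth function $u$ on $\mathbb{R}^{n+1}$ satisfies $\Delta_M u = \Delta u - (D^2 u)(\nu,\nu) - H \, \langle \nabla u,\nu \rangle$ along $M$. By the shrinker equation, this becomes
\begin{equation}
\label{restriction}
L_M u = Lu - (D^2 u)(\nu,\nu).
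\end{equation}
We fix cutoff functions $\eta_j(x) = \eta(x/j)$, where $\eta \in C_c^\infty(\mathbb{R}^{n+1})$ equals $1$ near the origin. Since $M$ is proper, $\eta_j|_M$ has compact support.

The first lemma is a weak form of the area bound in \cite{Ding-Xin}.

\begin{lemma}
\label{finite.area}
The integral $\int_M e^{|x|^2/8} \, d\sigma$ is finite. In particular, $\sigma(M) < \infty$, and $L^2(\sigma)$ contains all polynomials.
\end{lemma}

\textbf{Proof.}
The shrinker equation gives
\begin{align*}
\operatorname{div}_M(e^{-|x|^2/8} \, x^{\mathrm{tan}})
&= e^{-|x|^2/8} \, \Big ( n - \frac{\langle x,\nu \rangle^2}{2} - \frac{|x^{\mathrm{tan}}|^2}{4} \Big ) \\
&\leq e^{-|x|^2/8} \, \Big ( n - \frac{|x|^2}{4} \Big ).
\end{align*}
For almost every $r$, the sphere $\partial B_r(0)$ is transverse to $M$, and the flux of this vector field out of $M \cap B_r(0)$ is nonnegative. Hence
\[\int_{M \cap B_r(0)} e^{-|x|^2/8} \, \Big ( \frac{|x|^2}{4} - n \Big ) \, d\mathrm{vol}_M \leq 0.\]
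The factor $\frac{|x|^2}{4}-n$ is at least $1$ outside a compact subset of $M$, so the lemma follows on letting $r \to \infty$. \qed \medskip

We now recall the facts about Hermite polynomials that we need (see \cite{Thangavelu}, Section 1.1, or \cite{Bakry-Gentil-Ledoux}, Section 2.7, where the variables are scaled differently). We denote the inner product and norm of $L^2(\gamma)$ by $\langle \cdot,\cdot \rangle_\gamma$ and $\|\cdot\|_\gamma$. Let $V_k$ be the space of polynomials $p$ with $Lp = -\frac{k}{2} \, p$. The normalized Hermite polynomials $h_\alpha$ with $|\alpha|=k$ form an orthonormal basis of $V_k$. We have $h_0=1$ and $V_k = \{0\}$ for $k<0$, and the spaces $V_k$ together span all polynomials. If $p \in V_k$, then $\partial_i p \in V_{k-1}$, and integration by parts gives $\|\nabla p\|_\gamma^2 = \frac{k}{2} \, \|p\|_\gamma^2$. Applying this twice, we find
\begin{equation}
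\label{hessian}
\|D^2 p\|_\gamma^2 = \frac{k(k-1)}{4} \, \|p\|_\gamma^2 \qquad \text{for } p \in V_k.
\end{equation}
For $0 < \rho < 1$, we abbreviate $s = 1-\rho^2$. Mehler's formula states that the series $K_\rho(x,y) = \sum_\alpha \rho^{|\alpha|} \, h_\alpha(x) \, h_\alpha(y)$ converges locally uniformly, with sum
\begin{align}
K_\rho(x,y)
&= s^{-\frac{n+1}{2}} \, \exp \Big ( \frac{|x|^2}{4} - \frac{|x-\rho y|^2}{4s} \Big ) \label{mehler.1} \\
&= s^{-\frac{n+1}{2}} \, \exp \Big ( \frac{\rho \, (|x|^2+|y|^2)}{4(1+\rho)} - \frac{\rho \, |x-y|^2}{4s} \Big ). \label{mehler.2}
\end{align}

The next lemma is Huisken's monotonicity formula \cite{Huisken} in the present notation. It says that the entropy of $M$ is attained by the standard Gaussian (compare \cite{Colding-Minicozzi}, Section 7).

\begin{lemma}
\label{kernel.bound}
For all $x \in \mathbb{R}^{n+1}$ and $0<\rho<1$, we have
\[\int_M K_\rho(x,y) \, d\sigma(y) \leq \frac{\sigma(M)}{\sqrt{1-\rho^2}}.\]
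\end{lemma}

\textbf{Proof.}
Fix $x$ and put $u(y) = K_\rho(x,y)$. Differentiating (\ref{mehler.1}) gives $Lu = -\frac{\rho}{2} \, \partial_\rho u$ and $D^2 u \geq u \, D^2 \log u = -\frac{\rho^2}{2s} \, u \, I$. By (\ref{restriction}),
\[L_M u \leq -\frac{\rho}{2} \, \partial_\rho u + \frac{\rho^2}{2s} \, u = -\frac{\rho}{2\sqrt{s}} \, \partial_\rho(\sqrt{s} \, u).\]
The function $u$ and its derivatives decay rapidly in $y$, locally uniformly in $\rho \in (0,1)$. Since $\sigma(M)<\infty$, it follows that
\[\int_M L_M u \, d\sigma = -\lim_{j \to \infty} \int_M \langle \nabla^M \eta_j,\nabla^M u \rangle \, d\sigma = 0.\]
Therefore $\sqrt{s} \int_M u \, d\sigma$ is nonincreasing in $\rho$. As $\rho \to 0$, the function $u$ converges boundedly to $1$, so this quantity tends to $\sigma(M)$. \qed \medskip

\begin{definition}
\label{definition.of.Q}
For $f \in L^2(\sigma)$, let $P_k f = \sum_{|\alpha|=k} \big ( \int_M f \, h_\alpha \, d\sigma \big ) \, h_\alpha$. Equivalently, $P_k f$ is the element of $V_k$ determined by
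\begin{equation}
\label{duality}
\langle P_k f,p \rangle_\gamma = \int_M f \, p \, d\sigma \qquad \text{for all } p \in V_k.
\end{equation}
For $f,g \in L^2(\sigma)$, we set
\[Q(f,g) = \sum_{k=1}^\infty \frac{1}{k} \, \langle P_k f,P_k g \rangle_\gamma.\]
\end{definition}

We apply $P_k$ to matrix-valued functions entry by entry. If $F$ is a continuous, compactly supported function on $M$ with scalar or matrix values, then Mehler's formula gives
\begin{equation}
\label{double.integral}
\sum_{k=0}^\infty \rho^k \, \|P_k F\|_\gamma^2 = \int_M \int_M K_\rho(x,y) \, \langle F(x),F(y) \rangle \, d\sigma(x) \, d\sigma(y).
\end{equation}

\begin{proposition}
\label{properties.of.Q}
Every $f \in L^2(\sigma)$ satisfies $Q(f,f) \leq \pi \, \sigma(M) \int_M f^2 \, d\sigma$. If $Q(f,f) = 0$ and $\int_M f \, d\sigma = 0$, then $f=0$.
\end{proposition}

In particular, the series defining $Q(f,g)$ converges absolutely, and $Q$ is a continuous bilinear form on $L^2(\sigma)$. \medskip

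\textbf{Proof.}
Each $P_k$ is continuous on $L^2(\sigma)$, so it suffices to prove the inequality for $f \in C_c^\infty(M)$. The kernel $K_\rho$ is positive and symmetric, and $f(x) f(y) \leq \frac{1}{2} (f(x)^2+f(y)^2)$. Hence (\ref{double.integral}) and Lemma \ref{kernel.bound} imply
\[\sum_{k=0}^\infty \rho^k \, \|P_k f\|_\gamma^2 \leq \frac{\sigma(M)}{\sqrt{1-\rho^2}} \int_M f^2 \, d\sigma.\]
Integrating over $\rho \in (0,1)$ and using $\frac{1}{k} \leq \frac{2}{k+1}$ for $k \geq 1$ gives the inequality.

If $Q(f,f)$ and $\int_M f \, d\sigma$ both vanish, then $\int_M f \, p \, d\sigma = 0$ for every polynomial $p$. By Lemma \ref{finite.area}, we may integrate the power series of $e^{i \langle \xi,x \rangle}$ term by term against $f \, d\sigma$. Thus $f \, d\sigma$, viewed as a finite signed measure on $\mathbb{R}^{n+1}$, has zero Fourier transform. Since $M$ is embedded, $f=0$. \qed

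\section{A lower bound for the drift Laplacian}

In this section, we prove the eigenvalue estimate with respect to $Q$. We fix $f \in C_c^\infty(M)$ and put $F = f \, \nu \otimes \nu$. Embeddedness enters through the following lemma.

\begin{lemma}
\label{error.term}
The quantity $R(\rho) = \sum_{k=0}^\infty \rho^k \, \big ( \|P_k f\|_\gamma^2 - \|P_k F\|_\gamma^2 \big )$ tends to $0$ as $\rho \to 1$.
\end{lemma}

\textbf{Proof.}
Let $S$ be the support of $f$. By (\ref{double.integral}),
\[R(\rho) = \int_S \int_S K_\rho(x,y) \, \big ( 1 - \langle \nu(x),\nu(y) \rangle^2 \big ) \, f(x) \, f(y) \, d\sigma(x) \, d\sigma(y).\]
Since $M$ is embedded and $S$ is compact, $\nu \otimes \nu$ is Lipschitz on $S$ with respect to the Euclidean distance. Hence $0 \leq 1 - \langle \nu(x),\nu(y) \rangle^2 \leq C \, |x-y|^2$ on $S \times S$. For $\rho \geq \frac{1}{2}$ and distinct points $x,y \in S$, formula (\ref{mehler.2}) gives
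\[K_\rho(x,y) \leq C \, s^{-\frac{n+1}{2}} \, e^{-\frac{|x-y|^2}{8s}} \leq C \, |x-y|^{-n-1},\]
with constants independent of $\rho$. So the integrand tends to $0$ pointwise as $\rho \to 1$, and its absolute value is at most $C \, |x-y|^{1-n}$. This bound is integrable on $S \times S$, because $M$ is an embedded submanifold of dimension $n$. The lemma follows by dominated convergence. \qed \medskip

\begin{proposition}
\label{lower.bound}
Every $f \in C_c^\infty(M)$ satisfies
\[4 \, Q(f,-L_M f) \geq Q(f,f) - \Big ( \int_M f \, d\sigma \Big )^2.\]
\end{proposition}

\textbf{Proof.}
Let $k \geq 1$ and $p = P_k f$. The entries of $D^2 p$ lie in $V_{k-2}$. We integrate by parts on $M$, and then use (\ref{restriction}), (\ref{duality}), Young's inequality, and (\ref{hessian}), in this order:
\begin{align*}
\langle P_k f,P_k(-L_M f) \rangle_\gamma
&= -\int_M f \, L_M p \, d\sigma \\
&= \frac{k}{2} \int_M f \, p \, d\sigma + \int_M \langle F,D^2 p \rangle \, d\sigma \\
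&= \frac{k}{2} \, \|p\|_\gamma^2 + \langle P_{k-2} F,D^2 p \rangle_\gamma \\
&\geq \frac{k}{2} \, \|p\|_\gamma^2 - \frac{1}{k} \, \|D^2 p\|_\gamma^2 - \frac{k}{4} \, \|P_{k-2} F\|_\gamma^2 \\
&= \frac{1}{4} \, \|P_k f\|_\gamma^2 + \frac{k}{4} \, \big ( \|P_k f\|_\gamma^2 - \|P_{k-2} F\|_\gamma^2 \big ).
\end{align*}
We multiply by $4\rho^k/k$ and sum over $k \geq 1$. Since $P_{-1} F = 0$ and $\rho^k \leq \rho^{k-2}$, this gives
\[4 \sum_{k=1}^\infty \frac{\rho^k}{k} \, \langle P_k f,P_k(-L_M f) \rangle_\gamma \geq \sum_{k=1}^\infty \frac{\rho^k}{k} \, \|P_k f\|_\gamma^2 - \|P_0 f\|_\gamma^2 + R(\rho).\]
Here $P_0 f = \int_M f \, d\sigma$, and both series converge absolutely at $\rho=1$ by Proposition \ref{properties.of.Q}. We now let $\rho \to 1$ and apply Lemma \ref{error.term}. \qed

\section{Proof of Theorem \ref{main.thm}}

It remains to pass from $Q$ to the $L^2$ inner product, which we do in the spirit of Lyapunov's stability criterion. Being properly embedded, $M$ is complete. Therefore $-L_M$, defined on $C_c^\infty(M)$, is essentially self-adjoint in $L^2(\sigma)$ (see \cite{Bakry-Gentil-Ledoux}, Section 3.2). Let $T \geq 0$ be its closure. The form domain of $T$ is the completion of $C_c^\infty(M)$ in the weighted $H^1$ norm. Multiplying by $\eta_j$ and mollifying, we see that it contains every $f \in H^1_{\mathrm{loc}}(M)$ for which this norm is finite, and that
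\[\|T^{1/2} f\|_{L^2(\sigma)}^2 = \int_M |\nabla^M f|^2 \, d\sigma\]
for such $f$. In particular, constant functions lie in the kernel of $T$.

Since $Q$ is continuous on $L^2(\sigma)$, Proposition \ref{lower.bound} extends to the domain of $T$. Hence $Q(g,g) \leq 4 \, Q(g,Tg)$ for every $g$ in this domain with $\int_M g \, d\sigma = 0$. By the Cauchy--Schwarz inequality for $Q$, every such $g$ satisfies
\begin{equation}
\label{expansion}
Q(g,g) \leq 16 \, Q(Tg,Tg).
\end{equation}

Now let $f$ be as in Theorem \ref{main.thm}. Fix $\lambda \in (0,\frac{1}{4})$, and let $g = \mathbf{1}_{[0,\lambda]}(T) \, f$ be the spectral projection of $f$ onto $[0,\lambda]$. The functions $g, Tg, T^2 g, \dots$ all lie in the domain of $T$. They have mean zero, because $f$ does and $T1=0$. Iterating (\ref{expansion}) and using Proposition \ref{properties.of.Q}, we obtain
\[Q(g,g) \leq 16^m \, Q(T^m g,T^m g) \leq \pi \, \sigma(M) \, (4\lambda)^{2m} \int_M g^2 \, d\sigma\]
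for every $m \geq 1$. Letting $m \to \infty$ gives $Q(g,g) = 0$, so $g=0$ by Proposition \ref{properties.of.Q}. As $\lambda \in (0,\frac{1}{4})$ was arbitrary, the spectral measure of $f$ is supported in $[\frac{1}{4},\infty)$. Therefore
\[\int_M |\nabla^M f|^2 \, d\sigma = \|T^{1/2} f\|_{L^2(\sigma)}^2 \geq \frac{1}{4} \int_M f^2 \, d\sigma,\]
and Theorem \ref{main.thm} is proved. \qed

\begin{thebibliography}{9}

\bibitem{Bakry-Gentil-Ledoux}
D.~Bakry, I.~Gentil, and M.~Ledoux, \textit{Analysis and geometry of Markov diffusion operators,} Grundlehren der mathematischen Wissenschaften 348, Springer, 2014.

\bibitem{Brendle-Tsiamis}
S.~Brendle and R.~Tsiamis, \textit{Eigenvalue estimates for shrinkers,} arXiv:2402.11803.

\bibitem{Cheng-Zhou}
X.~Cheng and D.~Zhou, \textit{Eigenvalues of the drifted Laplacian on complete metric measure spaces,} Commun. Contemp. Math. 19 (2017), 1650001.

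\bibitem{Choi-Wang}
H.I.~Choi and A.N.~Wang, \textit{A first eigenvalue estimate for minimal hypersurfaces,} J. Differential Geom. 18 (1983), 559--562.

\bibitem{Colding-Minicozzi}
T.H.~Colding and W.P.~Minicozzi II, \textit{Generic mean curvature flow I; generic singularities,} Ann. of Math. 175 (2012), 755--833.

\bibitem{Conrado-Zhou}
F.~Conrado and D.~Zhou, \textit{An eigenvalue estimate for self-shrinkers in a Ricci shrinker,} arXiv:2505.03499.

\bibitem{Ding-Xin}
Q.~Ding and Y.L.~Xin, \textit{Volume growth, eigenvalue and compactness for self-shrinkers,} Asian J. Math. 17 (2013), 443--456.

\bibitem{Huisken}
G.~Huisken, \textit{Asymptotic behavior for singularities of the mean curvature flow,} J. Differential Geom. 31 (1990), 285--299.

\bibitem{Thangavelu}
S.~Thangavelu, \textit{Lectures on Hermite and Laguerre expansions,} Mathematical Notes 42, Princeton University Press, 1993.

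\end{thebibliography}

\end{document}
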